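\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\db}{\bar\partial}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Coherent states for the Siegel modular group:\\ completeness and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Perelomov's completeness problem for the free orbits of the Siegel modular group of degree two. On a general orbit, the coherent states of the Bergman space of weight $k>2$ are complete exactly when $k\le 12$, and form a Riesz sequence exactly when $k>35$. Both thresholds come from the weights of three modular forms that cut out the orbit. Neither is the weight $22.02\ldots$ at which the von Neumann dimension equals one. We also find the thresholds for all the other free orbits.
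\end{abstract}

\section{Introduction}
Three subjects meet on the orbit of a lattice in a bounded symmetric domain: coherent states, von Neumann dimension, and modular forms. In the disc, the last two predict the same behaviour for the first. This paper treats the most classical lattice of higher rank, where the predictions differ, and shows that the modular forms give the right one.

\textbf{Coherent states.} The normalised reproducing kernels of a weighted Bergman space form a highly redundant system, and one would like to keep only those that sit on an orbit of a lattice. Perelomov asked when such a subsystem is still complete \cite[p.~226]{P2}. For lattices in the plane the answer is in \cite{BBGK,P1}. For Fuchsian groups, Perelomov obtained a criterion in terms of the covolume \cite{P3}, and Jones gave it a sharp form that includes the critical weight \cite{Jo}. The question was carried over to bounded homogeneous domains by Monastyrskii and Perelomov \cite{MP}. Its companion asks when the subsystem is a Riesz sequence, that is, when the orbit is a set of interpolation. In the disc this is governed by Seip's density theorem \cite{Se}. We refer to \cite{RV} for the history, and to \cite{AbS,Ab,DR} for recent work in one variable.

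\textbf{Von Neumann dimension.} The Bergman space is a module over a twisted von Neumann algebra of the lattice. Its dimension $d$ is the product of the formal degree and the covolume \cite{AS,GHJ}. For a free orbit, completeness forces $d\le1$, and the Riesz property forces $d\ge 1$; see \cite{Be,RV}, and the work of Caspers and van Velthoven \cite{CV}, which treats all bounded symmetric domains and allows stabilisers. Jones's theorem says that in the disc the necessary condition $d\le1$ is also sufficient. His proof removes the zeros of a function one at a time, which cannot be done in several variables. For the Siegel modular group, no exact threshold seems to have been known.

\textbf{Modular forms.} For $\mathrm{PSL}_2(\Z)$ one has $d=(k-1)/12$ in weight $k$, so the critical weight is $13$. The same number is $1+12$, where $1$ is the weight at which the Bergman spaces start and $12$ is the weight of a modular form vanishing on the orbit. The use of such forms in this problem goes back to \cite{P3}; see also \cite{Jo}, and \cite{Ya} for the action of cusp forms in higher rank. In dimension three an orbit needs three equations, and multiplication by one form has to be replaced by a Koszul complex.

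\textbf{The case treated here.} Let $\HH$ be the Siegel upper half space of degree two, and let $\Gamma=\Sp_4(\Z)/\{\pm1\}$. Fix a point $Z_0\in\HH$ with trivial stabiliser, and put $\Lambda=\Gamma Z_0$. The paper is organised around the diagram
\begin{equation}\label{diagram}
A_{k-w}\dashrightarrow\bigoplus_{i<j}A_{k-w_i-w_j}\dashrightarrow\bigoplus_iA_{k-w_i}\dashrightarrow A_k\longrightarrow\ell^2_k(\Lambda).
\end{equation}
Its ingredients, defined fully in Section \ref{sec:terms}, are as follows.
\begin{itemize}
\item $A_k$ is the Bergman space of real weight $k$. It is non-zero exactly when $k>2$.
\item The last arrow is restriction to $\Lambda$. The coherent states on $\Lambda$ are complete when it is injective, and form a Riesz sequence when it is surjective.
\item The dashed arrows are the Koszul differentials of three modular forms $f_1,f_2,f_3$ that cut out $\Lambda$. They have weights $w_1\le w_2\le w_3$, with sum $w$. They are not all cusp forms, and these arrows are only partially defined.
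\end{itemize}
We prove (Theorem \ref{thm:main}) that the last arrow is injective if and only if $k\le w_1+2$, and surjective if and only if $k>w+1$. The weights depend only on which of the Eisenstein series $E_4,E_6$ vanish at $Z_0$:
\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
\text{type}&\text{at }Z_0&(w_1,w_2,w_3)&\text{complete}&\text{Riesz sequence}\\ \hline
\mathrm{I}&E_4\ne0,\ E_6\ne0&(10,12,12)&k\le12&k>35\\
\mathrm{II}&E_4=0,\ E_6\ne0&(4,12,30)&k\le6&k>47\\
\mathrm{III}&E_4\ne0,\ E_6=0&(6,12,20)&k\le8&k>39\\
\mathrm{IV}&E_4=0,\ E_6=0&(4,6,60)&k\le6&k>71
\end{array}
\end{equation}

Section \ref{sec:terms} describes the terms of \eqref{diagram}. Section \ref{sec:mult} studies the third arrow and produces functions vanishing on $\Lambda$ when $k>w_1+2$. Section \ref{sec:div} shows that there are none in lower weight. Section \ref{sec:res} finds an obstruction to interpolation when $k\le w+1$, and Section \ref{sec:int} shows that it is the only one. Section \ref{sec:thr} collects the results, compares them with the dimension, and lists the cases that remain open.

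\section{The terms of the diagram: Bergman spaces and Igusa's forms}\label{sec:terms}
Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Bergman spaces}
For $Z\in\HH$ we write
\[
Z=\begin{pmatrix}\tau&\zeta\\ \zeta&\omega\end{pmatrix},\qquad Y=\Im Z,\qquad y=\Im\tau,\qquad v=\Im\zeta,\qquad t=\Im\omega-\frac{v^2}{y}.
\]
Then $\det Y=yt$, and $\HH$ is given by $y>0$, $t>0$. The form $-i\partial\db\log\det Y$ defines a complete invariant K\"ahler metric. Let $B_R$ be the ball of radius $R$ about $iI$. We use the invariant measure $d\mu=(\det Y)^{-3}dV$, where $dV$ is Lebesgue measure.

For $k\in\R$ and $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{smallmatrix}\right)\in\Sp_4(\R)$, put
\[
|F|_k=|F|(\det Y)^{k/2},\qquad F^\gamma(Z)=\det(\gamma_3Z+\gamma_4)^{-k}F(\gamma Z),
\]
with any branch of the power. The weight used in $F^\gamma$ will always be that of the space in which $F$ is considered. We have $|F^\gamma|_k(Z)=|F|_k(\gamma Z)$. The space $A_k$ consists of the holomorphic functions with $\|F\|_k^2=\int_\HH|F|_k^2\,d\mu<\infty$.

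We recall some facts from \cite[Ch.~XIII]{FK} and \cite{Kl}. If $k\le2$, then $A_k=0$. If $k>2$, the reproducing kernel is
\[
K(Z,Z')=c_k\det\Bigl(\frac{Z-\bar Z'}{2i}\Bigr)^{-k},\qquad c_k=\frac{(k-1)(k-\frac32)(k-2)}{32\pi^3}.
\]
Moreover, $A_k$ consists of the absolutely convergent integrals over positive definite matrices
\begin{equation}\label{PW}
F(Z)=\int_{T>0}\widehat F(T)e^{i\tr TZ}\,dT,\qquad\text{with}\qquad \|F\|_k^2=C\int_{T>0}|\widehat F(T)|^2(\det T)^{\frac32-k}\,dT<\infty .
\end{equation}

The \emph{coherent state} at $Z$ is $e_Z=K(\cdot,Z)/\|K(\cdot,Z)\|_k$. Let $\ell^2_k(\Lambda)$ be the space of functions $a$ on $\Lambda$ with $\sum_\lambda|a|_k^2(\lambda)<\infty$. The mean value inequality and homogeneity give, for each $r>0$,
\begin{equation}\label{mean}
|F|_k^2(Z)\le C_r\int_{\mathrm{dist}(Z',Z)<r}|F|_k^2\,d\mu .
\end{equation}
Hence $|F|_k$ tends to zero at infinity in $\HH$ when $F\in A_k$, and restriction $A_k\to\ell^2_k(\Lambda)$ is bounded. The family $(e_\lambda)_{\lambda\in\Lambda}$ is complete if and only if restriction is injective. It is a Riesz sequence if and only if restriction is onto. It is \emph{minimal} if no member lies in the closed span of the others. By invariance, this means that some $F\in A_k$ vanishes on $\Lambda\setminus\{Z_0\}$ and not at $Z_0$.

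We shall need a function that only just fails to lie in $A_2$. Put
\[
h(Z)=\det\Bigl(\frac{Z+iI}{2i}\Bigr)^{-1}.
\]
It has no zeros, so its real powers are defined.

\begin{lemma}\label{lem:h}
We have $|h|_1\le1$, and $\int_{B_R}|h^2|_2^2\,d\mu\le CR$ for $R\ge1$.
\end{lemma}
\begin{proof}
The function $|h|_1$ is invariant under the stabiliser of $iI$. Each orbit of that stabiliser contains a point $i\,\mathrm{diag}(e^{r_1},e^{r_2})$, at which $|h|_1^{-1}=\cosh(r_1/2)\cosh(r_2/2)$. Thus $|h|_1\le1$ everywhere, and $|h|_1\ge e^{-CR}$ on $B_R$. Take $k=2+1/R$. On $B_R$ we get $|h^2|_2^2=|h|_1^4\le C|h|_1^{2k}$. As $c_kh^k=K(\cdot,iI)$, the integral of $|h|_1^{2k}$ over $\HH$ is $1/c_k\le CR$.
\end{proof}

\subsection{Modular forms and the cusps}
For $M\ge2$, let $\Sg_M$ be the Siegel set
\[
|\Re\tau|,\ |\Re\zeta|,\ |\Re\omega|\le M,\qquad y\ge1/M,\qquad|v|\le My,\qquad t\ge y/M .
\]
By reduction theory \cite{Kl}, the $\Gamma$-translates of $\Sg_2$ cover $\HH$, and for each $M$ the translates of $\Sg_M$ have bounded overlap. Every compact set lies in some $\Sg_M$. The part of $\Sg_M$ where $t\le t_0$ is compact. We call a closed invariant set \emph{cocompact} if its image in $\Gamma\backslash\HH$ is compact.

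Modular forms will be of even weight and for the full group. Let $\Phi$ be Siegel's operator. Every modular form $f$ is bounded on $\Sg_M$, and satisfies there
\begin{equation}\label{cusp}
f(Z)=(\Phi f)(\tau)+O(e^{-ct}).
\end{equation}
Indeed, $Y\ge c\,\mathrm{diag}(y,t)$ on $\Sg_M$. In the Fourier series $\sum a(T)e^{2\pi i\tr TZ}$ of $f$, the terms with $T_{22}=0$ sum to $\Phi f$, and the others have $T_{22}\ge1$.

We use the following results of Igusa \cite{Ig1,Ig2}. The ring of modular forms is the polynomial ring $\C[E_4,E_6,\chi_{10},\chi_{12}]$. The forms $\chi_{10},\chi_{12}$ are cusp forms, while $\Phi E_4$ and $\Phi E_6$ are the normalised elliptic Eisenstein series. The Satake compactification of $\Gamma\backslash\HH$ is the associated weighted projective space $\PP=\PP(2,3,5,6)$, and its boundary is the curve $\chi_{10}=\chi_{12}=0$. Finally, $\chi_{10}$ vanishes in $\HH$ exactly on the translates of $\{\zeta=0\}$. Since $\zeta\mapsto-\zeta$ belongs to $\Gamma$, we have $\chi_{10}(Z_0)\ne0$.

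Define
\[
\psi=\tfrac1{60}\log\bigl(|\chi_{10}|^{12}+|\chi_{12}|^{10}\bigr),\qquad\theta=-\log\det Y-\psi .
\]
The function $\psi$ is smooth and plurisubharmonic, and $\theta$ is $\Gamma$-invariant. On $\Sg_2$ we have $\det Y\le2t^2$, and so $\theta\ge ct-C$ by \eqref{cusp}. Therefore, for any modular form $f$ of weight $m$ and any $\epsilon>0$,
\begin{equation}\label{growth}
|f|_m^2\le Ct^{2m}\ \text{ on }\Sg_2,\qquad\qquad|f|_m^2\le Ce^{\epsilon\theta}\ \text{ on }\HH .
\end{equation}

\subsection{Equations for the orbit}
According to the type of $Z_0$ in \eqref{table}, define
\[
\begin{array}{c|c|c|c}
&f_1&f_2&f_3\\ \hline
\mathrm{I}&\chi_{10}-a_1E_4E_6&\chi_{12}-a_2E_4^3&E_6^2-a_3E_4^3\\
\mathrm{II}&E_4&\chi_{12}-a_2E_6^2&\chi_{10}^3-a_3E_6^5\\
\mathrm{III}&E_6&\chi_{12}-a_2E_4^3&\chi_{10}^2-a_3E_4^5\\
\mathrm{IV}&E_4&E_6&\chi_{12}^5-a_3\chi_{10}^6+E_6^{10}
\end{array}
\]
where the constants $a_i$ are chosen so that each form vanishes at $Z_0$. In all four cases
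\begin{equation}\label{weights}
w_1\ge4,\qquad w_1+2\le w_2\le w_3 .
\end{equation}

\begin{lemma}\label{lem:eq}
\begin{enumerate}
\item The image of $Z_0$ is the only common zero of $f_1,f_2,f_3$ in $\PP$, and these three forms are local coordinates on $\HH$ at $Z_0$.
\item The form $f_1$ is an irreducible polynomial in the generators, and $\Phi f_1$ has a non-zero limit at $i\infty$.
\item The set $N=\{|f_1|_{w_1}\le1,\ |f_3|_{w_3}\le1\}$ is cocompact.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\HH\to\PP$ is a local isomorphism at $Z_0$. So the image of $Z_0$ is not $(0:0:1:0)$, which is a singular point of type $\frac15(2,3,1)$. In type IV we therefore have $\chi_{12}(Z_0)\ne0$. It follows that $a_3\ne0$ in all types. Also $a_1\ne0$ in type I.

In the four types, let $(p,q)$ be $(E_4,E_6)$, $(E_6,\chi_{10})$, $(E_4,\chi_{10})$ and $(\chi_{10},\chi_{12})$ respectively. Their weights are $2m,2n$ with $m,n$ coprime. The equations $f_1=f_2=0$ express the two other generators as polynomials in $p,q$, and $f_3=0$ then becomes $q^m=a_3p^n$. Thus the three equations cut out transversally a single free $\C^*$-orbit in $\C^4\setminus\{0\}$, for the action with weights $(2,3,5,6)$. If $g$ is a Laurent monomial of weight $2$ in $p,q$, the functions $f_i/g^{w_i/2}$ are then local coordinates on $\PP$ at the image of $Z_0$. This proves the first statement. The second is clear from the table.

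The table also shows that $\Phi f_1$ and $\Phi f_3$ have no common zero. Since $\Phi f_1$ does not vanish at $i\infty$, the sum $|\Phi f_1|+|\Phi f_3|$ is bounded below on $\Sg_2$. By \eqref{cusp}, so is $|f_1|+|f_3|$ for large $t$. As $\det Y\ge t/2$ on $\Sg_2$, the function $t$ is bounded on $N\cap\Sg_2$.
\end{proof}

Fix a neighbourhood $U$ of $Z_0$, of diameter at most one, such that the translates of $\bar U$ are disjoint, $(f_1,f_2,f_3)$ is a chart near $\bar U$, and $U$ is the polydisc of some radius $r$ in this chart.

\section{The third arrow: multiplication by a modular form}\label{sec:mult}
Multiplication by a cusp form is bounded between Bergman spaces. Our form $f_1$ is not a cusp form, and $|f_1|_{w_1}$ is unbounded. We therefore need a function that decays at all the cusps at once.

\begin{theorem}\label{thm:mult}
Let $k>2$. There is a non-zero $G\in A_k$ such that $fG\in A_{k+m}$ for every modular form $f$, where $m$ is the weight of $f$.
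\end{theorem}

\begin{corollary}\label{cor:zero}
If $k>w_1+2$, a non-zero element of $A_k$ vanishes on $\Lambda$.
\end{corollary}

The corollary follows on applying the theorem in weight $k-w_1$ to the form $f_1$. To prove the theorem, we remove the low frequencies at every cusp, and check that this uses up little von Neumann dimension.

\subsection{Dimensions}
The group $\Gamma$ acts projectively on $A_k$. For a subgroup $\Delta\subset\Gamma$, let $L(\Delta)$ be its von Neumann algebra, twisted by the cocycle of this action, with its canonical trace. The inclusion $L(\Delta)\subset L(\Gamma)$ preserves the trace. A closed $\Delta$-invariant subspace $V\subset A_k$, with reproducing kernel $K^V$, is an $L(\Delta)$-module of dimension
\begin{equation}\label{dim}
\dim_\Delta V=\int_{\Delta\backslash\HH}K^V(Z,Z)(\det Y)^k\,d\mu .
\end{equation}
Dimension is additive over orthogonal sums and subadditive over closed spans. The cyclic module generated by a vector has dimension $\tr q$, where $q$ is the smallest projection of the algebra that fixes the vector. For these standard facts see \cite[Ch.~8]{AP}, \cite[Ch.~3]{GHJ} and \cite[\S3]{Jo}. Since $\mu(\Gamma\backslash\HH)=\pi^3/270$, we have
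\begin{equation}\label{d}
d(k):=\dim_\Gamma A_k=\frac{(k-1)(k-\frac32)(k-2)}{8640}>0 .
\end{equation}

\begin{lemma}\label{lem:ind}
Let $V\subset A_k$ be closed and $\Delta$-invariant. The closed span of its $\Gamma$-translates has $\Gamma$-dimension at most $\dim_\Delta V$.
\end{lemma}
\begin{proof}
Write $V$ as an orthogonal sum of cyclic $L(\Delta)$-modules with generators $\xi_j$. There are projections $q_j\in L(\Delta)$ with $q_j\xi_j=\xi_j$ and $\sum_j\tr q_j=\dim_\Delta V$. The $L(\Gamma)$-module generated by $\xi_j$ has dimension at most $\tr q_j$, and these modules span the space in question.
\end{proof}

\subsection{Removing the low frequencies}
Let $P\subset\Gamma$ be the integral Jacobi group. It acts on $\tau$ through $\mathrm{SL}_2(\Z)$, translates $\zeta$ by $\Z+\Z\tau$, and contains the group $P_0$ of integral translations of $\omega$. For $\delta>0$, let $V_\delta\subset A_k$ consist of the functions \eqref{PW} for which $\widehat F$ is supported in $\{T_{22}\le\delta\}$.

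\begin{lemma}\label{lem:low}
The space $V_\delta$ is $P$-invariant, and $\dim_PV_\delta\le C\delta^2$.
\end{lemma}
\begin{proof}
The elements of $P$ commute with the real translations of $\omega$, and their automorphy factors do not depend on $\omega$. So they preserve $V_\delta$, which is a spectral subspace for these translations. By \eqref{PW},
\[
K^{V_\delta}(Z,Z)=C\int_{T>0,\ T_{22}\le\delta}e^{-2\tr TY}(\det T)^{k-\frac32}\,dT .
\]
Put $m=T_{22}$, $x=T_{12}$ and $n=T_{11}-x^2/m$. Then $\det T=mn$ and
\[
\tr TY=ny+\frac ym\Bigl(x+\frac{mv}y\Bigr)^2+mt .
\]
Integrating over $n>0$ and $x\in\R$, and then putting $s=mt$, we find
\[
K^{V_\delta}(Z,Z)(\det Y)^k=C\int_0^{\delta t}s^{k-1}e^{-2s}\,ds .
\]
Every $P$-orbit meets the set where $\tau$ lies in the usual fundamental domain, $\zeta\in[0,1]+[0,1]\tau$, and $0\le\Re\omega\le1$. On this set, $d\mu$ pushes forward under $t$ to $\frac\pi3t^{-3}dt$. By \eqref{dim},
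\[
\dim_PV_\delta\le C\int_0^\infty t^{-3}\int_0^{\delta t}s^{k-1}e^{-2s}\,ds\,dt=\frac{C\delta^2}2\int_0^\infty s^{k-3}e^{-2s}\,ds .
\]
The last integral converges because $k>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
By Lemmas \ref{lem:ind} and \ref{lem:low}, for small $\delta$ the translates of $V_\delta$ span a module of dimension less than $d(k)$. Choose $G\ne0$ orthogonal to all of them. For each $\gamma\in\Gamma$, the function $H=G^\gamma$ then has $\widehat H$ supported in $\{T_{22}\ge\delta\}$.

Fix $\tau$ and $\zeta$, and let $J(t)$ be the integral of $|H|^2$ over $\Re\omega\in\R$ at height $t$. By Plancherel's formula, $J(t)\le e^{-\delta t}J(t/2)$. Since $t^{2m}e^{-\delta t}$ is bounded,
\[
\int_{y/2}^\infty t^{2m}\,t^{k-3}J(t)\,dt\le C\int_{y/4}^\infty t^{k-3}J(t)\,dt .
\]
Multiplying by $y^{k-3}$ and integrating over $\tau$ and $\zeta$ gives
\[
\int_{P_0\Sg_2}t^{2m}|G^\gamma|_k^2\,d\mu\le C\int_{P_0\Sg_4}|G^\gamma|_k^2\,d\mu ,
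\]
with $C$ independent of $\gamma$. Sum this over $\gamma\in\Gamma/P_0$. The sets $\gamma P_0\Sg_2$ cover $\HH$, so by \eqref{growth} the sum on the left is at least $c\|fG\|_{k+m}^2$. The sets $\gamma P_0\Sg_4$ have bounded overlap, so the sum on the right is at most $C\|G\|_k^2$.
\end{proof}

\section{The kernel of the last arrow: division}\label{sec:div}
\begin{theorem}\label{thm:div}
Let $2<k\le w_2$. If $F\in A_k$ vanishes on $\Lambda$, then $F=f_1G$ with $G\in A_{k-w_1}$.
\end{theorem}

\begin{corollary}\label{cor:uniq}
If $2<k\le w_1+2$, no non-zero element of $A_k$ vanishes on $\Lambda$.
\end{corollary}

Indeed, the theorem applies by \eqref{weights}, and $A_{k-w_1}=0$. The proof of the theorem has two parts. We first show that $F$ vanishes on the surface $S=\{f_1=0\}\subset\HH$, by sweeping out $S$ with cocompact curves. We then estimate the quotient.

\subsection{From the orbit to a surface}
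\begin{lemma}\label{lem:surface}
Under the hypotheses of Theorem \ref{thm:div}, the function $F/f_1$ is holomorphic.
\end{lemma}
\begin{proof}
Choose positive integers $a\le b$ with $aw_3=bw_2$. For $s\in\C$ put
\[
D_s=\{f_1=0,\ f_3^a=sf_2^b\}\subset\HH .
\]
The corresponding subvariety of $\PP$ meets $\{f_2=0\}$ in a single point, so it has dimension at most one. Thus $D_s$, which is defined by two equations, has pure dimension one. The same holds for $\{f_1=f_2=0\}$. By Lemma \ref{lem:eq}, the form $f_1$ has finitely many zeros on the boundary of $\PP$, and $f_2,f_3$ do not both vanish at any of them. Hence $D_s$ is cocompact for all but finitely many $s$. The union of these cocompact curves is dense in $S$, as its complement lies in finitely many analytic sets of dimension one.

Fix such an $s$. The zeros of $f_2$ on $D_s$ are the points of $\Lambda$. On $D_s\setminus\Lambda$, consider
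\[
Q=\frac{|F|_k}{|f_2|_{w_2}},\qquad\text{so that}\qquad\log Q=\log\Bigl|\frac F{f_2}\Bigr|+\frac{w_2-k}2\,(-\log\det Y).
\]
We claim that $Q$ is bounded and tends to zero at infinity in $\HH$. On $D_s\setminus\Gamma U$ we have $|f_2|_{w_2}\ge c$ by cocompactness, so $Q\le C|F|_k$ there. On $D_s\cap U$ we have $f_1=0$ and $|f_3|\le C|f_2|$, because $a\le b$. Each $F^\gamma$ vanishes at $Z_0$, so the Schwarz lemma gives
\[
|F^\gamma|\le r^{-1}\max_i|f_i|\cdot\sup_U|F^\gamma|\le C|f_2|\sup_U|F^\gamma|\qquad\text{on }D_s\cap U .
\]
That is, $Q\le C\sup_{\gamma U}|F|_k$ on $D_s\cap\gamma U$, uniformly in $\gamma$. The claim now follows from \eqref{mean}.

Let $X$ be the normalisation of an irreducible component of $D_s$. It is a non-compact Riemann surface, mapping properly to $\HH$. Since $k\le w_2$, the pull-back of $\log Q$ is subharmonic outside a discrete set. It is bounded above, so it extends subharmonically to $X$. It tends to $-\infty$ at infinity, so it is identically $-\infty$ by the maximum principle. Thus $F$ vanishes on $D_s$, and therefore on $S$.

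It remains to see that $f_1$ vanishes to first order on each component of $S$. As $f_1$ is irreducible, so is the image of $S$ in $\Gamma\backslash\HH$. Hence $\Gamma$ permutes the components of $S$ transitively. One of them contains $Z_0$, where $df_1\ne0$.
\end{proof}

\subsection{The norm of the quotient}
\begin{lemma}\label{lem:quot}
For every holomorphic function $G$ on $\HH$, we have $\|G\|_{k-w_1}\le C\|f_1G\|_k$.
\end{lemma}
\begin{proof}
It is enough to find $M$ and $C$ such that
\begin{equation}\label{local}
\int_{\Sg_2}|G|_{k-w_1}^2\,d\mu\le C\int_{\Sg_M}|f_1G|_k^2\,d\mu
\end{equation}
for all $G$. We can then apply this to each $G^\gamma$ and sum over $\Gamma$.

Consider first the part of $\Sg_2$ where $t\ge t_0$, for a large $t_0\ge4$. For $|\sigma|<\frac14$, let $Z_\sigma$ be obtained from $Z$ by replacing $\tau$ with $\tau+\sigma$. Its coordinates $y_\sigma,t_\sigma$ satisfy
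\[
\tfrac12\le y_\sigma/y\le\tfrac32,\qquad|t_\sigma-t|=\frac{v^2\,|y_\sigma-y|}{y\,y_\sigma}\le2 .
\]
So $Z_\sigma\in\Sg_8$, and $\det Y_\sigma$ is comparable to $\det Y$.

The function $\Phi f_1$ has finitely many zeros in $\{|\Re\tau|\le3,\ y\ge\frac14\}$, and it is bounded below in modulus there outside any fixed discs around them. Take these discs small, and then take $t_0$ large. By \eqref{cusp}, for each $Z$ there is a set of radii in $(0,\frac14)$, of measure at least $\frac18$, such that $|f_1(Z_\sigma)|\ge c$ when $|\sigma|$ lies in this set. The mean value inequality on these circles gives
\[
|G(Z)|^2\le C\int_{|\sigma|<1/4}|(f_1G)(Z_\sigma)|^2\,dA(\sigma),
\]
where $dA$ is area measure. As $\det Y\ge\frac18$ on $\Sg_2$, we have $(\det Y)^{k-w_1-3}\le C(\det Y_\sigma)^{k-3}$. Multiply these two inequalities and integrate against the translation invariant measure $dV$. This bounds the contribution of $\{t\ge t_0\}$ to \eqref{local}.

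The part of $\Sg_2$ where $t\le t_0$ is compact. At any of its points, choose a complex line on which $f_1$ is not identically zero, and a small circle in that line, centred at the point, on which $f_1$ has no zero. The maximum principle on nearby parallel discs, together with \eqref{mean}, bounds $|G|$ near the point by the $L^2$ norm of $f_1G$ on a compact set. Finitely many such neighbourhoods cover this part, and \eqref{local} follows.
\end{proof}

Lemmas \ref{lem:surface} and \ref{lem:quot} prove Theorem \ref{thm:div}.

\section{The leftmost term: residues}\label{sec:res}
The first term of \eqref{diagram} has weight $k-w$, and the canonical bundle has weight $3$. The dual weight $3+w-k$ is at least $2$ precisely when $k\le w+1$. In this range we obtain an analogue of the Cayley--Bacharach theorem. As in the classical case \cite[Ch.~5]{GH}, it comes from the vanishing of a sum of residues. Compactness is replaced by a cut-off argument in the manner of Gaffney \cite{Ga}.

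\begin{theorem}\label{thm:res}
Let $2<k\le w+1$. If $F\in A_k$ vanishes on $\Lambda\setminus\{Z_0\}$, then $F(Z_0)=0$.
\end{theorem}

We first set up the local residues. Let $\rho$ be a smooth function on $\R$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put
\[
\rho_i=\rho\bigl(|f_i|_{w_i}^2/\epsilon^2\bigr).
\]
These functions are $\Gamma$-invariant. By Lemma \ref{lem:eq}, we can fix $\epsilon\le1$ so small that the set where $|f_i|_{w_i}\le\epsilon$ for all $i$ lies in $\Gamma U$. We can also arrange that, on $U$, each $\rho_i$ equals $1$ wherever $|f_i|\ge r/2$.

\begin{lemma}\label{lem:res}
If $g$ is holomorphic on $U$, then
\[
\int_U\db\rho_1\wedge\db\rho_2\wedge\db\rho_3\wedge\frac{g\,df_1\wedge df_2\wedge df_3}{f_1f_2f_3}=\pm(2\pi i)^3g(Z_0).
\]
\end{lemma}
\begin{proof}
Put $\rho_i^0=\rho(4|f_i|^2/r^2)$. Each of $\rho_i-\rho_i^0$, $\db\rho_i$ and $\db\rho_i^0$ vanishes near $\{f_i=0\}$ and where $|f_i|\ge r/2$. So replacing the $\rho_i$ by the $\rho_i^0$, one at a time, changes the integrand by the differential of a smooth form with compact support in $U$. After the three replacements, the formula is Cauchy's formula in each variable.
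\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
By Lemma \ref{lem:h}, multiplication by $h^{w+1-k}$ maps $A_k$ into $A_{w+1}$. It does not change the zeros, so we may assume that $k=w+1$. Put
\[
\alpha=\frac{Fh^2\,d\tau\wedge d\zeta\wedge d\omega}{f_1f_2f_3},\qquad\beta=\rho_2\,\db\rho_3\wedge\db\rho_1\wedge\alpha .
\]
Then $\beta$ is a smooth $(3,2)$-form on $\HH$, supported in $N$. Its differential
\[
d\beta=\db\rho_1\wedge\db\rho_2\wedge\db\rho_3\wedge\alpha
\]
is supported in $\Gamma U$.

The Riemannian norm of $d\tau\wedge d\zeta\wedge d\omega$ is $C(\det Y)^{3/2}$. As $k+2=w+3$, the norm of $\alpha$ is $C|F|_k|h^2|_2/\prod_i|f_i|_{w_i}$. On the support of $\beta$, each $|f_i|_{w_i}$ is at least $\epsilon/2$. The invariant forms $\db\rho_i$ are bounded on the cocompact set $N$. Hence
\begin{equation}\label{beta}
|\beta|+|d\beta|\le C|F|_k|h^2|_2 .
\end{equation}
By Lemma \ref{lem:res}, applied to $\gamma^*\alpha$, the integral of $d\beta$ over $\gamma U$ is a non-zero multiple of $F(\gamma Z_0)$. In particular it is zero for $\gamma\ne1$.

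For large $R$, let $\xi_R$ be a smooth function equal to $1$ on $B_R\supset U$, supported in $B_{2R}$, and with $|d\xi_R|\le2/R$. Stokes's theorem for $\xi_R\beta$ gives
\[
-\int_Ud\beta=\int_\HH d\xi_R\wedge\beta+\sum_{\gamma\ne1}\int_{\gamma U}\bigl(\xi_R-\xi_R(\gamma Z_0)\bigr)\,d\beta .
\]
On $\gamma U$ we have $|\xi_R-\xi_R(\gamma Z_0)|\le2/R$, and this difference is zero unless $\gamma U\subset B_{2R+1}$. By \eqref{beta}, the Cauchy--Schwarz inequality and Lemma \ref{lem:h},
\[
\Bigl|\int_Ud\beta\Bigr|\le\frac CR\int_{B_{2R+1}}|F|_k|h^2|_2\,d\mu\le\frac{C\|F\|_k}{\sqrt R}.
\]
Letting $R\to\infty$, we get $F(Z_0)=0$.
\end{proof}

\section{The image of the last arrow: interpolation}\label{sec:int}
\begin{theorem}\label{thm:int}
If $k>w+1$, restriction $A_k\to\ell^2_k(\Lambda)$ is onto.
\end{theorem}

We correct a smooth interpolant by solving $\db$-equations along the Koszul complex, following H\"ormander's method \cite{Ho}. Two points need care. The differentials are unbounded, so the solutions must decay at the cusps. Also, the first equation has to be solved in every weight greater than $1$, while the usual $L^2$ estimate requires weight greater than $3$.

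\subsection{The $\db$-equation with decay at the cusps}
For $\kappa\in\R$ and $\epsilon\ge0$, let $L_{\kappa,\epsilon}$ denote the space of $(0,q)$-forms, in any given degree $q$, with
\[
\|u\|^2=\int_\HH|u|^2(\det Y)^\kappa e^{\epsilon\theta}\,d\mu=\int_\HH|u|^2(\det Y)^{\kappa-\epsilon}e^{-\epsilon\psi}\,d\mu<\infty .
\]
Here $|u|$ is the Riemannian norm.

\begin{lemma}\label{lem:dbar}
Let $\eta\in L_{\kappa,\epsilon}$ be a smooth $\db$-closed $(0,q)$-form, with $q\ge1$. Suppose that $\kappa-\epsilon>3$, or that $q=3$ and $\kappa-\epsilon>1$. Then $\eta=\db u$ for a smooth $u\in L_{\kappa,\epsilon}$.
\end{lemma}
\begin{proof}
It is enough to find any solution in $L_{\kappa,\epsilon}$. The solution of least norm is then also annihilated by the formal adjoint of $\db$, and is smooth by elliptic regularity. Put $s=\kappa-\epsilon$.

Suppose that $s>3$. Multiplication by $d\tau\wedge d\zeta\wedge d\omega$ identifies our forms with the $(3,q)$-forms that are square integrable for the weight $e^{-\varphi}$, where $\varphi=-(s-3)\log\det Y+\epsilon\psi$. Now $i\partial\db\varphi$ is at least $s-3$ times a complete K\"ahler form. Under this condition, every $\db$-closed square integrable $(3,q)$-form with $q\ge1$ has a square integrable primitive, by the theorem of H\"ormander and Andreotti--Vesentini \cite[Ch.~VIII]{De}.

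Suppose now that $q=3$ and $1<s\le3$. We solve in the variable $\omega$ alone. The argument is a one-variable form of the estimate of Donnelly--Fefferman \cite{DF}, in the version of Berndtsson--Charpentier \cite{BC}. Write $\eta=\eta_0\,d\bar\tau\wedge d\bar\zeta\wedge d\bar\omega$, and look for $u=u_0\,d\bar\tau\wedge d\bar\zeta$ with $\partial_{\bar\omega}u_0=\eta_0$. The form $d\bar\tau\wedge d\bar\zeta$ is the contraction of $d\bar\tau\wedge d\bar\zeta\wedge d\bar\omega$ with $\partial_{\bar\omega}$, and the length of $\partial_{\bar\omega}$ is a constant times $1/t$. So, this time with $\varphi=\epsilon\psi-s\log y$,
\[
\|\eta\|^2=C\int|\eta_0|^2t^se^{-\varphi}dV,\qquad\|u\|^2=C\int|u_0|^2t^{s-2}e^{-\varphi}dV .
\]

For a test function $g$ and a smooth real function $\varphi'$, integration by parts gives
\[
\int|\partial_{\bar\omega}g|^2e^{\varphi'}dV=\int|\partial_\omega g+g\,\partial_\omega\varphi'|^2e^{\varphi'}dV+\int|g|^2(\partial_\omega\partial_{\bar\omega}\varphi')\,e^{\varphi'}dV .
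\]
Take $\varphi'=\varphi-\log t$, for which $\partial_\omega\partial_{\bar\omega}\varphi'\ge1/(4t^2)$, and replace $g$ by $t^{(3-s)/2}g$. Since $|\partial_{\bar\omega}t|=\frac12$, we obtain, in the norm $\|\cdot\|_\varphi$ of $L^2(e^\varphi dV)$,
\[
\tfrac12\|t^{-s/2}g\|_\varphi\le\|t^{1-s/2}\partial_{\bar\omega}g\|_\varphi+\tfrac{3-s}4\|t^{-s/2}g\|_\varphi .
\]
Thus $\|t^{-s/2}g\|_\varphi\le\frac4{s-1}\|t^{1-s/2}\partial_{\bar\omega}g\|_\varphi$. By the Cauchy--Schwarz inequality,
\[
\Bigl|\int\eta_0\,g\,dV\Bigr|\le C\|\eta\|\,\|t^{1-s/2}\partial_{\bar\omega}g\|_\varphi .
\]
The Hahn--Banach theorem now gives $u_0$, with $\int|u_0|^2t^{s-2}e^{-\varphi}dV<\infty$, such that $\int\eta_0g\,dV=-\int u_0\,\partial_{\bar\omega}g\,dV$ for all $g$. This is the required solution.
\end{proof}

\subsection{Descending the Koszul complex}
\begin{proof}[Proof of Theorem \ref{thm:int}]
\emph{A smooth interpolant.} Fix an element of $\ell^2_k(\Lambda)$. Let $g_0\in C_c^\infty(U)$ equal $1$ near $Z_0$. There is a square summable sequence $(a_\gamma)$ such that $g=\sum_\gamma a_\gamma g_0^\gamma$ takes the prescribed values on $\Lambda$, the translates being taken in weight $k$. Both $g$ and $\db g$ lie in $L_{k,0}$. The form $\db g$ is supported in a cocompact set $N'$ disjoint from $\Lambda$.

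\emph{The complex.} Consider $(0,q)$-forms with values in the exterior algebra on symbols $x_1,x_2,x_3$. These anticommute with each other and with $d\bar\tau,d\bar\zeta,d\bar\omega$. Let $\iota$ be the odd derivation, linear over functions, that sends $x_i$ to $f_i$ and annihilates $d\bar\tau,d\bar\zeta,d\bar\omega$. Then $\iota^2=0$ and $\iota\db+\db\iota=0$.

For $I\subset\{1,2,3\}$ put $w_I=\sum_{i\in I}w_i$. Let $\mathcal L_\epsilon$ consist of the smooth forms $\sum_Iu_Ix_I$ with $u_I\in L_{k-w_I,\epsilon}$. By \eqref{growth},
\begin{equation}\label{loss}
\iota\,\mathcal L_\epsilon\subset\mathcal L_{\epsilon'}\qquad\text{for }0\le\epsilon'<\epsilon .
\end{equation}
On $\HH\setminus\Lambda$, define
\[
b=\frac{\sum_i\bar f_i\,(\det Y)^{w_i}x_i}{\sum_i|f_i|_{w_i}^2},
\]
so that $\iota b=1$ and $\iota\db b=0$. The forms
\[
\eta_q=b\wedge(\db b)^{q-1}\wedge\db g,\qquad q=1,2,3,
\]
are smooth on $\HH$ and supported in $N'$. They satisfy
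\[
\iota\eta_1=\db g,\qquad\iota\eta_2=\db\eta_1,\qquad\iota\eta_3=\db\eta_2,\qquad\db\eta_3=0 .
\]
The coefficient of $x_i$ in $b$ transforms under $\Gamma$ with weight $-w_i$, and so does its image under $\db$. The weighted pointwise norms of these coefficients are therefore invariant. They are bounded on $N'$, as is $\theta$. Thus $\eta_q\in\mathcal L_\epsilon$ for every $\epsilon$.

\emph{The three equations.} Choose $\epsilon>0$ with $k-w-3\epsilon>1$. If $I$ has at most two elements, then $k-w_I-3\epsilon>1+w_1>3$. We use Lemma \ref{lem:dbar} and \eqref{loss} to solve in turn
\begin{align*}
\db u_3&=\eta_3,&u_3&\in\mathcal L_{3\epsilon},\\
\db u_2&=\eta_2+\iota u_3,&u_2&\in\mathcal L_{2\epsilon},\\
\db u_1&=\eta_1+\iota u_2,&u_1&\in\mathcal L_{\epsilon}.
\end{align*}
Here $u_q$ is a $(0,q-1)$-form of degree $q$ in the $x_i$. The first right hand side is a $(0,3)$-form of weight $k-w$, so the second case of the lemma applies to it. The other two are closed, because
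\[
\db(\eta_2+\iota u_3)=\iota\eta_3-\iota\eta_3=0,\qquad\db(\eta_1+\iota u_2)=\iota\eta_2-\iota(\eta_2+\iota u_3)=0 .
\]
Finally put $F=g+\iota u_1$. Then $\db F=\db g-\iota(\eta_1+\iota u_2)=0$, and $F\in A_k$ by \eqref{loss}. The function $\iota u_1$ is a combination of the $f_i$ with smooth coefficients, so $F=g$ on $\Lambda$.
\end{proof}

\section{Thresholds}\label{sec:thr}
\subsection{The classification}
\begin{theorem}\label{thm:main}
Let $k>2$ be real. Let $\Lambda$ be a free orbit of $\Gamma$ in $\HH$, with weights $(w_1,w_2,w_3)$ as in \eqref{table}.
\begin{enumerate}
\item The coherent states $(e_\lambda)_{\lambda\in\Lambda}$ are complete in $A_k$ if and only if $k\le w_1+2$.
\item The following are equivalent: they are minimal; they form a Riesz sequence; $k>w_1+w_2+w_3+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement is Corollaries \ref{cor:zero} and \ref{cor:uniq}. For the second, a Riesz sequence is minimal. Minimality implies $k>w+1$ by Theorem \ref{thm:res}. This inequality implies the Riesz property by Theorem \ref{thm:int}.
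\end{proof}

Because of the cusps, completeness is never stable.

\begin{proposition}
The family $(e_\lambda)_{\lambda\in\Lambda}$ is not a frame for any $k>2$.
\end{proposition}
\begin{proof}
As $\Gamma\backslash\HH$ is not compact, there are points $Z_n$ at distance at least $n+1$ from $\Lambda$. By \eqref{mean} and homogeneity,
\[
\sum_{\lambda\in\Lambda}|\langle e_{Z_n},e_\lambda\rangle|^2\le C\int_{\Gamma U}|e_{Z_n}|_k^2\,d\mu\le C\int_{\HH\setminus B_n}|e_{iI}|_k^2\,d\mu .
\]
The right hand side tends to zero, so there is no lower frame bound.
\end{proof}

\subsection{Comparison with the dimension}
By \eqref{d}, the dimension equals one at $k=22.02\ldots$. The literal analogue of Jones's theorem would place the transition there. For an orbit of type I, completeness is in fact lost beyond $d(12)=77/576$, and minimality starts only beyond $d(35)=4.35\ldots$. For $12<k\le35$ the system has neither property. This range contains twenty-three integral weights, so the phenomenon already occurs for the holomorphic discrete series of $\Sp_4(\R)$ itself. For an orbit of type II, completeness is lost as soon as the dimension exceeds $d(6)=1/96$.

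The diagram explains why there is only one threshold for $\mathrm{PSL}_2(\Z)$. The lower threshold is the weight at which the Bergman spaces start, plus the smallest weight of an equation of the orbit. The upper threshold is one plus the sum of the weights of all the equations. In the disc the spaces start at weight $1$, and there is a single equation, of weight $12$. Both numbers are then $13$.

\subsection{Remaining questions}
We have not treated orbits with a non-trivial stabiliser, for which Lemma \ref{lem:eq} fails. Nor have we treated congruence subgroups or higher degree, where an orbit need not be a complete intersection of modular forms. It would be interesting to know whether the thresholds can then be read from a resolution of the ideal of the orbit by automorphic vector bundles.

\appendix
\section{Summary of notation}
\begin{itemize}
\item $\tau,\zeta,\omega$ are the entries of $Z\in\HH$. Also $Y=\Im Z$, $y=\Im\tau$, $v=\Im\zeta$ and $t=\det Y/y$.
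\item $|F|_k=|F|(\det Y)^{k/2}$, and $F^\gamma$ is the translate of $F$ in its weight.
\item $A_k$ is the Bergman space, $e_Z$ is the coherent state at $Z$, and $d(k)=\dim_\Gamma A_k$.
\item $\Gamma=\Sp_4(\Z)/\{\pm1\}$. It contains the Jacobi group $P$ and the translations $P_0$ of $\omega$.
\item $\Lambda=\Gamma Z_0$ is a free orbit, with equations $f_1,f_2,f_3$ of weights $w_1,w_2,w_3$ and total weight $w$.
\item $U$ is a coordinate polydisc about $Z_0$, $\Sg_M$ is a Siegel set, and $\PP$ is the Satake compactification.
\item $\psi$ is plurisubharmonic, and $\theta=-\log\det Y-\psi$ is an invariant function tending to infinity at the cusps.
\end{itemize}

\end{document}
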